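\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pd}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Generating Random Elements with their Probabilities,\\ without Histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sampling theorem of Holenstein and K\"unzler (2013). The theorem provides a public-coin protocol in which the verifier draws an element $x$ from a distribution $\Pd$ known only to the prover, and learns $\Pd(x)$. A cheating prover cannot, on average, understate the probability with which an element is drawn.

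In our protocol the verifier sends a hash function and a random shift, the prover answers with a list, and the verifier picks a uniform entry and asks for its probability. Completeness takes one application of Chebyshev's inequality, and soundness one counting argument. We obtain all guarantees of the original theorem, and with them its transformation of private-coin proofs into public-coin proofs.
\end{abstract}

\section{Introduction}

Many interactive proofs contain a step in which the verifier needs a random element from a distribution that it cannot sample by itself. The standard example is the emulation of private coins by public coins \cite{GS86}, where the distribution is that of the next message of the private-coin verifier.

Holenstein and K\"unzler \cite{HK13} study this step in its most general form. The prover holds an arbitrary distribution $\Pd$ on $\{0,1\}^n$, about which the verifier knows nothing. The verifier either rejects or outputs a pair $(x,p)$. Writing $\Pd_{XP}(x,p)$ for the probability of this output, their constant-round public-coin protocol has the following properties, up to events of probability $\eps$.
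\begin{quote}
\textbf{Completeness:} With the honest prover, $x$ is distributed almost according to $\Pd$, and $p=\Pd(x)$.

\textbf{Soundness:} With any prover, every $x$ satisfies $\sum_p \Pd_{XP}(x,p)/p\le 1+\eps+\delta$.
\end{quote}
The verifier's running time is $\poly(n(1/\eps)^{1/\delta})$.

\subsection{Contributions of this Paper}

We prove this theorem \cite[Theorem~3.2]{HK13} at full strength with a simpler protocol and a much shorter analysis.

The original protocol starts with a histogram of $\Pd$. The verifier discards light buckets, groups the others into intervals separated by gaps, and draws a placement of the gaps, an interval, a bucket and finally an element. On the way it checks that the hashed buckets are disjoint and that each has the right size. The analysis has to follow the probability of an element through all these choices.

Our protocol has no histogram, no buckets and no gaps. Each element is hashed at a rate determined by its own claimed probability, so that elements of all probabilities fit into one list. The verifier draws one uniform entry and performs two checks on that entry. Chebyshev's inequality is the only result we use without proof.

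In Section~\ref{sec:coins} we also derive the private-coin to public-coin transformation of \cite{HK13}. We do not improve the dependence of the running time on $\eps$ and $\delta$, and the question from \cite{HK13} whether $\poly(n/(\eps\delta))$ is possible is not addressed here.

\subsection{Related Work}

\paragraph{Interactive sampling protocols.}
The use of hashing to make the prover exhibit a few elements of a large set goes back to Goldwasser and Sipser \cite{GS86}. Haitner, Mahmoody and Xiao \cite{HMX10} sample elements with their probabilities when the verifier has a circuit for the distribution. Goldreich and Leshkowitz \cite{GL20} emulate private coins by clustering messages according to their probability and choosing a cluster according to its weight. They bound the prover's gain by a constant factor, whereas the theorem proved here requires the factor $1+\eps+\delta$.

The closest work is \cite{HK13} itself, and we know of no other proof of its theorem. We keep three of its ideas: cutting the scale of probabilities into long intervals at a random offset, using $3$-wise independence in order to condition on the hash value of one element, and splitting the claimed probabilities into small, medium and large ones, with the small ones forming the bad event.

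\paragraph{Weighted sampling.}
Keeping an item with some probability and dividing its weight by that probability is the estimator of Horvitz and Thompson \cite{HT52}. Our honest prover uses a rounded form of the variant known as threshold sampling, due to Duffield, Lund and Thorup \cite{DLT05}; see \cite{Tho13} for such sampling with hash functions of limited independence. Averaging over the shifts of a grid is familiar from approximation algorithms \cite{HM85}. What we add is the observation that this kind of sample can be requested from an untrusted prover, with no prior commitment, once the sampling rates are rounded to a randomly shifted grid.

\section{Preliminaries}

\subsection{Notation and Definitions}

Logarithms have base $2$, and $\mathbb{N}=\{0,1,2,\ldots\}$. A \emph{round} consists of a message of the verifier and the prover's answer. A protocol is \emph{public-coin} if the verifier's messages are independent uniform strings and its output is a function of the input and the transcript. Malformed answers are rejected.

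Since $\Pd$ is arbitrary and $\Pd(x)$ must be output exactly, we count a probability as a single item that can be sent and compared with a rational number, as is implicit in \cite{HK13}. If probabilities are instead written as fractions of at most $b$ bits, the running time grows by a factor $\poly(b)$.

\subsection{Hash Functions}

Let $\cH$ be the family of all maps $f(x)=Ax+b$ with $A\in\mathbb{F}_2^{n\times n}$ and $b\in\mathbb{F}_2^n$. It is \emph{$3$-wise independent}: for uniform $f\in\cH$, the values at any three or fewer distinct points are independent and uniform. Indeed, the vectors $(x,1)$ for these points are linearly independent over $\mathbb{F}_2$, and the bits of $f(x)$ are the inner products of $(x,1)$ with $n$ independent uniform vectors.

We say that $x$ \emph{survives at level $j$} if $f(x)$ begins with $j$ zeros. This has probability $2^{-j}$ for $0\le j\le n$, and is impossible for $j>n$.

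\section{The Sampling Protocol}

\subsection{Technical Overview}

Let $\gamma$ be a little smaller than $\eps$. We assign to every probability $p$ a level $\lambda(p)$. If $x$ survives at level $\lambda=\lambda(\Pd(x))$, the honest prover fills about a fraction $2^{\lambda}\Pd(x)$ of a list with copies of $x$. The factors $2^{-\lambda}$ and $2^\lambda$ cancel, so a uniform entry equals $x$ with probability about $\Pd(x)$. The levels are chosen so that the fractions of elements with $\lambda>0$ are tiny. Their total is then concentrated, and everything fits into the list.

When the prover claims probability $p$ for the chosen entry $x$, the verifier checks that $x$ survives at level $\lambda(p)$ and fills at most a fraction $2^{\lambda(p)}p$ of the list. By the same cancellation, \emph{each level contributes at most $1$} to $\sum_p\Pd_{XP}(x,p)/p$, whatever the prover does.

It remains to count levels. Only values of $p$ within a factor $1/\gamma$ of the overall probability of outputting $x$ matter: smaller ones are rarely output, and larger ones add little to the sum. We allow only every $L$'th integer as a level, starting from a random shift. For $L\ge 2\log(1/\gamma)/\delta$, the relevant range of $p$ then meets at most $1+\delta$ levels on average. It does no harm that the prover sees the shift, because this range is defined by the output distribution averaged over all shifts. The price is a list of length somewhat more than $2^L$.

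\subsection{Theorem Statement}

For a fixed prover, let $(X,P)$ be the verifier's output, $\Pd_{XP}(x,p):=\Pr[(X,P)=(x,p)]$, and $\Pd_X(x):=\sum_p\Pd_{XP}(x,p)$. Because the verifier may reject, $\sum_x\Pd_X(x)$ can be less than $1$.

\begin{theorem}[The Sampling Protocol]\label{thm:main}
There is a two-round public-coin protocol with common input $n\ge1$ and $\eps,\delta\in(0,1)$, in which the prover also holds a distribution $\Pd$ on $\{0,1\}^n$. After time $\poly(n(1/\eps)^{1/\delta})$ the verifier rejects or outputs a pair in $\{0,1\}^n\times(0,1]$, and the following holds.

\medskip\noindent\textbf{Completeness:}
The honest prover is rejected with probability at most $\eps$. There is a set $\cM$ with $\Pd(\cM)\ge1-\eps$ such that, with this prover, only pairs $(x,\Pd(x))$ with $x\in\cM$ are output, and
\[
(1-\eps)\Pd(x)\le\Pd_{XP}(x,\Pd(x))\le\Pd(x)\qquad\text{for all }x\in\cM .
\]
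\noindent\textbf{Soundness:}
For every deterministic prover there is an event $\Bad$, determined by the verifier's output, such that
\begin{enumerate}[(i)]
\item $\Pr[\Bad]\le\eps$,
\item $\displaystyle\sum_{p}\frac{\Pr[(X,P)=(x,p)\mid\lnot\Bad]}{p}\le1+\eps+\delta$ for all $x\in\{0,1\}^n$.
\end{enumerate}
\end{theorem}

The statement in \cite{HK13} is slightly weaker: it allows any constant number of rounds, and the upper bound $(1+\eps)\Pd(x)$ in completeness. We may assume $\eps\le1/2$, since for larger $\eps$ the protocol for $\eps=\delta=1/4$ meets all requirements.

\subsection{The Protocol}

\paragraph{Definitions and protocol parameters.}
Let $\gamma=2^{-g}$ be the largest power of two that is at most $\eps/16$, let $L$ be the smallest power of two that is at least $2g/\delta$, and let $N:=2^L/\gamma^4$. For a \emph{shift} $\sigma\in\{0,\ldots,L-1\}$, the \emph{level} of $p>0$ is
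\[
\lambda_\sigma(p):=\max\bigl(\{0\}\cup\{j\in\sigma+L\mathbb{N}:\ 2^jp\le\gamma^3\}\bigr).
\]

\begin{claim}\label{claim:levels}
The levels have the following properties.
\begin{enumerate}[(i)]
\item If $\lambda_\sigma(p)>0$, then $2^{\lambda_\sigma(p)}p\le\gamma^3$.
\item We always have $2^{\lambda_\sigma(p)}p>\gamma^32^{-L}$.
\item Let $a>0$ and $d\in\mathbb{N}$. For uniform $\sigma$, the expected number of values that $\lambda_\sigma$ takes on $(a,2^da]$ is at most $1+d/L$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is immediate. For (ii), the first $j\in\sigma+L\mathbb{N}$ above $\lambda_\sigma(p)$ satisfies $j\le\lambda_\sigma(p)+L$ and $2^jp>\gamma^3$. For (iii), $\lambda_\sigma$ is a step function that can jump only at points $\gamma^32^{-j}$ with $j\equiv\sigma\pmod L$. Exactly $d$ integers $j$ have $\gamma^32^{-j}\in(a,2^da]$, and each is congruent to $\sigma$ with probability $1/L$.
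\end{proof}

The honest prover uses the set $\cM:=\{x:\Pd(x)\ge\gamma2^{-n}\}$. Given $\sigma$, it defines for $x\in\cM$
\[
\lambda_x:=\lambda_\sigma(\Pd(x)),\qquad w_x:=2^{\lambda_x}\Pd(x),\qquad N_x:=\lfloor(1-2\gamma)w_xN\rfloor .
\]
We call $x\in\cM$ a \emph{survivor} if it survives at level $\lambda_x$.

\paragraph{The Sampling Protocol.}
\begin{itemize}
\item[] \textbf{Verifier:} Send a uniform shift $\sigma$ and a uniform $f\in\cH$.

\item[] \textbf{Prover:} Send a list $x_1,\ldots,x_N$ with entries in $\{0,1\}^n\cup\{\bot\}$.

The honest prover lists $N_x$ copies of every survivor $x$ and pads with $\bot$. If there are more than $N$ copies in total (an \emph{overflow}), it lists only $\bot$.

\item[] \textbf{Verifier:} Send a uniform $i\in\{1,\ldots,N\}$, and let $x:=x_i$.

\item[] \textbf{Prover:} Send $p\in(0,1]$.

The honest prover sends $\Pd(x)$, or $1$ if $x=\bot$.

\item[] \textbf{Verifier:} Output $(x,p)$ if $x\ne\bot$ and both conditions below hold, and reject otherwise.
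\begin{enumerate}[(a)]
\item $x$ survives at level $\lambda_\sigma(p)$.
\item The fraction of entries of the list that equal $x$ is at most $2^{\lambda_\sigma(p)}p$.
\end{enumerate}
\end{itemize}
As $L$ and $N$ are powers of two, both messages of the verifier are uniform bit strings.

\subsection{Analysis of the Protocol}

The theorem follows from two lemmas.

\begin{lemma}[Completeness]\label{lem:compl}
With the honest prover, only pairs $(x,\Pd(x))$ with $x\in\cM$ are output, and each such pair has probability between $(1-4\gamma)\Pd(x)$ and $\Pd(x)$.
\end{lemma}

\begin{lemma}[Soundness on an interval]\label{lem:sound}
For every deterministic prover, $x\in\{0,1\}^n$, $a>0$ and $d\in\mathbb{N}$,
\[
\sum_{a<p\le2^da}\frac{\Pd_{XP}(x,p)}{p}\le1+\frac dL .
\]
\end{lemma}

\subsubsection{Proof of completeness}

\begin{proof}[Proof of Lemma~\ref{lem:compl}]
Every entry $x\neq\bot$ of the honest list lies in $\cM$ and passes (a) and (b) with $p=\Pd(x)$. Fix $\sigma$. By Claim~\ref{claim:levels}(i), all $y\in\cM$ have $\lambda_y\le n$, so $y$ is a survivor with probability exactly $2^{-\lambda_y}$. Hence $x\in\cM$ is output with probability
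\begin{equation}\label{eq:out}
2^{-\lambda_x}\cdot\Pr[\text{no overflow}\mid x\text{ is a survivor}]\cdot\frac{N_x}{N}.
\end{equation}
Claim~\ref{claim:levels}(ii) gives $w_xN>1/\gamma$, and therefore $(1-3\gamma)w_x\le N_x/N\le w_x$. Since $2^{-\lambda_x}w_x=\Pd(x)$, it suffices to show that the middle factor of (\ref{eq:out}) is at least $1-\gamma$.

Condition on $x$ being a survivor, and let $W$ be the sum of $w_y$ over all survivors $y$. The values $f(y)$ for $y\ne x$ are still uniform and pairwise independent. By Claim~\ref{claim:levels}(i), each $y\in\cM$ has $w_y\le\gamma^3$, or else $\lambda_y=0$ and $w_y=\Pd(y)$. With sums ranging over $y\in\cM\setminus\{x\}$, we get
\begin{align*}
\Exp[W]&=w_x+\sum_y\Pd(y)\le1+w_x-\Pd(x)\le1+\gamma,\\
\Var[W]&=\sum_y\Pd(y)\,w_y\,(1-2^{-\lambda_y})\le\gamma^3 .
\end{align*}
An overflow requires $(1-2\gamma)W>1$, and thus $W>1+2\gamma$. By Chebyshev's inequality this has probability at most $\gamma^3/\gamma^2=\gamma$. The bounds hold for every $\sigma$, and so also on average.
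\end{proof}

\subsubsection{Proof of soundness}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix a shift $\sigma$ and a level $j$. We show that
\begin{equation}\label{eq:level}
\sum_{p:\ \lambda_\sigma(p)=j}\frac{\Pr[(X,P)=(x,p)\mid\sigma]}{p}\le1 .
\end{equation}
Condition also on $f$. This determines the list, and hence the fraction $\nu$ of its entries that equal $x$. If $\nu=0$ or $x$ does not survive at level $j$, the conditional sum is $0$. Otherwise $x$ is chosen with probability $\nu$, and by (b) every $p$ of level $j$ that is output with $x$ has $1/p\le2^j/\nu$. So the conditional sum is at most $2^j$. As $x$ survives at level $j$ with probability at most $2^{-j}$, averaging over $f$ gives (\ref{eq:level}).

Now add (\ref{eq:level}) over the values $j$ that $\lambda_\sigma$ takes on $(a,2^da]$, average over $\sigma$, and apply Claim~\ref{claim:levels}(iii).
\end{proof}

\subsubsection{Proof of the main theorem}

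\paragraph{Completeness.}
The strings outside $\cM$ have total probability at most $\gamma$. By Lemma~\ref{lem:compl}, the verifier rejects with probability at most $1-(1-4\gamma)(1-\gamma)\le5\gamma\le\eps$, and the lemma also gives the remaining assertions.

\paragraph{Soundness.}
Let $\Bad$ be the event that the verifier outputs a pair $(x,p)$ with $p\le\gamma\Pd_X(x)$. Strings that are never output play no role, so fix $x$ with $q:=\Pd_X(x)>0$.

By Lemma~\ref{lem:sound} with $d=1$, for every $u>0$ we have $\Pr[X=x\land u/2<P\le u]\le u(1+1/L)\le2u$. Adding this for $u=\gamma q,\ \gamma q/2,\ \gamma q/4,\ldots$ gives $\Pr[X=x\land\Bad]\le4\gamma q$. Summing over $x$ yields $\Pr[\Bad]\le4\gamma\le\eps$, which is (i).

For (ii), Lemma~\ref{lem:sound} with $a=\gamma q$ and $d=2g$ gives
\[
\sum_{p>\gamma q}\frac{\Pd_{XP}(x,p)}{p}
\le\sum_{\gamma q<p\le q/\gamma}\frac{\Pd_{XP}(x,p)}{p}+\frac{\gamma}{q}\sum_{p>q/\gamma}\Pd_{XP}(x,p)
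\le1+\frac{2g}{L}+\gamma\le1+\delta+\gamma .
\]
The sum in (ii) is the left-hand side divided by $\Pr[\lnot\Bad]\ge1-4\gamma$. It is at most $1+\eps+\delta$ because
\[
(1-4\gamma)(1+\eps+\delta)\ge1+\eps+\delta-12\gamma\ge1+\delta+\gamma .
\]

\paragraph{The verifier's running time.}
From $\eps\le1/2$ we get $\gamma>\eps/32\ge\eps^6$, so $g\le6\log(1/\eps)$. Also $L\le4g/\delta$, and thus $N=2^{L+4g}\le2^{8g/\delta}\le(1/\eps)^{48/\delta}$. The verifier reads the list, counts the copies of $x$, evaluates $f(x)$, and computes $\lambda_\sigma(p)$, rejecting as soon as it finds that this level exceeds $n$. All of this takes time $\poly(nN)$. Theorem~\ref{thm:main} is proved.\qed

\section{Private Coins Versus Public Coins in Interactive Proofs}\label{sec:coins}

\subsection{Theorem Statement and Discussion}

We now recover the application \cite[Theorem~4.1]{HK13}. The reduction and the inductive argument follow that paper; the new sampling protocol lowers the number of rounds from $4k+3$ to $2k+2$.

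As there, all parameters are functions of the input length, and $k,t,m,\ell,1/\eps,1/\delta$ are time-constructible. The private-coin verifier $V$ decides on the basis of its coins $r$ and a transcript $(v_0,a_0,\ldots,v_{k-1},a_{k-1})$ of its messages and the prover's answers. By convention it rejects unless $r$ is \emph{consistent} with the transcript, meaning that each $v_i$ is the message it sends on coins $r$ after the answers $a_0,\ldots,a_{i-1}$.

\begin{theorem}\label{thm:coins}
Suppose a language has a $k$-round interactive proof, $k\ge1$, with verifier time $t$, message length $m$, $\ell$ coins, completeness $c$ and soundness $s$. Let $\eps,\delta\in(0,1)$. Then the language has a public-coin proof with $2k+2$ rounds, completeness $c-(k+1)\eps$ and soundness $(1+\eps+\delta)^{k+1}s+(k+1)\eps$. For some $T=\poly((m+\ell)(1/\eps)^{1/\delta})$, each round uses at most $T$ coins and bits of communication, and the verifier runs in time $t+kT$ and calls $V$ only once.
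\end{theorem}

\subsection{The Protocol}

The verifier keeps a counter, initially $C_0:=2^\ell$.
\begin{itemize}
\item[] \textbf{For $i=0,\ldots,k-1$:} Run the sampling protocol on $\{0,1\}^m$ to obtain $(v_i,p_i)$. The prover appends an answer $a_i$ to its last message. Reject unless $C_{i+1}:=p_iC_i$ is an integer.
\item[] \textbf{Finally:} Run the sampling protocol on $\{0,1\}^\ell$ to obtain $(r,p_k)$. Accept if $p_kC_k=1$ and $V$ accepts the transcript $(v_0,a_0,\ldots,v_{k-1},a_{k-1})$ on coins $r$.
\end{itemize}
A rejection in any run is final. Let $\cR_i$ be the set of coin strings consistent with $(v_0,a_0,\ldots,v_{i-1},a_{i-1})$. In run $i<k$ the honest prover uses the distribution of $V$'s next message for uniform coins in $\cR_i$, and answers as the original prover does. In run $k$ it uses the uniform distribution on $\cR_k$. These probabilities are ratios of integers of size at most $2^\ell$, and the verifier insists on this format. The resource bounds follow from Theorem~\ref{thm:main}.

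\subsection{Analysis of the Protocol}

\subsubsection{Proof of completeness}

With the honest prover $C_i=|\cR_i|$, so all checks on the counter succeed. The sampling runs reject with total probability at most $(k+1)\eps$. Each string $r$ determines one transcript, and by the upper bound in Theorem~\ref{thm:main} it is reached with probability at most $p_0\cdots p_k=2^{-\ell}$. So the probability of reaching a string on which $V$ rejects is at most $1-c$.

\subsubsection{Proof of soundness}

Fix an input outside the language and, without loss of generality, a deterministic prover. For a complete transcript $\tau$, let $A(\tau)$ be the number of coin strings on which $V$ accepts $\tau$. For a transcript of fewer than $k$ rounds, let $A(\tau):=\sum_v\max_aA(\tau,v,a)$. Since $V$ accepts only consistent transcripts, a prover that always gives a maximizing answer convinces $V$ on exactly $A(\emptyset)$ coin strings. Hence $A(\emptyset)\le s2^\ell$.

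Let $\beta:=1+\eps+\delta$. We show by downward induction on $i$ that, given any history before run $i$ with transcript $\tau$ and counter $C$, the verifier accepts with probability at most
\[
\beta^{k+1-i}\,\frac{A(\tau)}{C}+(k+1-i)\eps .
\]
The history fixes a deterministic prover for run $i$. Let $\pi(x,p)$ be the probability that this run outputs $(x,p)$ and its event $\Bad$ does not occur. Theorem~\ref{thm:main} gives $\Pr[\Bad]\le\eps$ and $\sum_p\pi(x,p)/p\le\beta$.

For $i=k$, acceptance requires an output $(r,1/C)$ with $r$ among $A(\tau)$ strings, and $\pi(r,1/C)\le\beta/C$ for each of them. For $i<k$, the induction hypothesis bounds the acceptance probability by
\[
\eps+\sum_{v,p}\pi(v,p)\Bigl(\beta^{k-i}\,\frac{\max_aA(\tau,v,a)}{pC}+(k-i)\eps\Bigr)
\le\beta^{k+1-i}\,\frac{A(\tau)}{C}+(k+1-i)\eps .
\]
The case $i=0$ proves Theorem~\ref{thm:coins}.\qed

\end{document}
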